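\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\F{\mathcal{F}}
\newcommand\E{\mathcal{E}}
\newcommand\PW{\mathcal{A}}
\newcommand\fa{\mathfrak{a}}
\newcommand\hM{\widehat M}
\newcommand\bu{\bullet}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Global solvability of a closed one-form in all degrees]
{Exponential sums and the global solvability of the leafwise de Rham
complex of a closed one-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
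Let $\omega$ be a closed real $1$-form without zeros on a closed oriented
manifold of dimension $n+1$. The form is called globally solvable in
degree $q$ if the exterior derivative along the leaves of $\ker\omega$ has
closed range in the leafwise $q$-forms. For irrational $\omega$, Ara\'ujo,
Dattori da Silva, de Lessa Victor and Novelli (\cite{ADVN}) characterized
this property for $q=1$ and $q=n$ in terms of the periods. We give a
necessary and sufficient condition in every degree. It is a Diophantine
inequality which relates the periods to a subvariety of codimension at
least two in a complex torus, determined by the topology. The condition
holds for almost every cohomology class. In the intermediate degrees it is
not a condition on the periods alone: the sets of degrees in which
solvability can fail are exactly the subsets of $\{1,\dots,n\}$ invariant
under $q\mapsto n+1-q$.
\end{abstract}
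\maketitle

\section{Introduction}

\subsection{The first and the last degree}
Let $M$ be a closed connected oriented manifold of dimension $n+1\ge2$ and
let $\omega$ be a smooth closed real $1$-form on $M$ without zeros. Its
kernel is tangent to a foliation $\F$. Denote by $(\Omega^\bu(\F),d_\F)$
the Fr\'echet complex of smooth complex valued forms along the leaves. One
says that $\omega$ is {\em globally solvable in degree $q$} if
$$
   d_\F:\Omega^{q-1}(\F)\to\Omega^q(\F)
$$
has closed range, that is, if the leafwise cohomology $H^q(\F)$ is
Hausdorff. Equivalently, $d_\F u=w$ has a smooth solution whenever $w$ is
annihilated by the kernel of the transposed operator.

The periods of $\omega$ form a subgroup $\Gamma\subset\RR$, free of some
rank $k\ge1$. Suppose that $k\ge2$ and that $\omega$ is scaled so that
$1\in\Gamma$. Then $\omega$ is called {\em Liouville} if the generators of
$\Gamma$ admit simultaneous rational approximations of arbitrarily high
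order.

\begin{Thm}[\cite{ADVN}]\label{T:known}
If $k=1$, then $\omega$ is globally solvable in every degree. If $k\ge2$,
then solvability in degree $1$ and solvability in degree $n$ are both
equivalent to $\omega$ not being Liouville.
\end{Thm}

This leaves open the degrees $2,\dots,n-1$ for $k\ge2$. The results we know
in these degrees require a large symmetry group. They concern tube
structures on tori \cite{BP,DM} and invariant structures on compact Lie
groups \cite{AFJR}, and in each case a single condition gives solvability
in all degrees at once.

\subsection{The main result}\label{SS:main}
We shall treat all degrees, with no assumption on $M$ or $\omega$. Let
$\hM\to M$ be the smallest covering on which $\omega$ becomes exact. Its
deck group is $\Gamma$, and it is diffeomorphic to the product of a leaf
with $\RR$. We identify the group algebra $\Lambda=\CC[\Gamma]$ with the
ring of exponential sums
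$$
   \sum_{\gamma\in\Gamma}c_\gamma e^{\gamma s},\qquad s\in\CC .
$$
It is also the ring of Laurent polynomials on the torus
$\operatorname{Hom}(\Gamma,\CC^*)\simeq(\CC^*)^k$. The two descriptions are
related by the curve $s\mapsto\chi_s$, $\chi_s(\gamma)=e^{\gamma s}$.

Lift a smooth triangulation of $M$ to $\hM$. The complex $C_\bu$ of
simplicial chains of $\hM$ and its dual
$C^\bu=\operatorname{Hom}_\Lambda(C_\bu,\Lambda)$ consist of free
$\Lambda$-modules of finite rank. Thus the differential of $C^\bu$ is given
by matrices of exponential sums
$$
   P_q:\Lambda^{m_q}\to\Lambda^{m_{q+1}} .
$$
Let $K$ be the field of fractions of $\Lambda$, and let $W\subset K^{m_q}$
be the kernel of $P_q$ over $K$. Since $\Lambda$ is factorial, we can scale
the Pl\"ucker coordinates $A=(A_I)$ of $W$ so that they lie in $\Lambda$ and
have no common factor. Denote by $\fa_q\subset\Lambda$ the ideal which they
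generate and by $V_q\subset(\CC^*)^k$ its set of zeros. The variety $V_q$
is defined over $\QQ$ and has codimension at least $2$. For $a\in\CC$, let
$\mu(a)$ be the least order of vanishing at $a$ of the functions $A_I(s)$.

\begin{Thm}\label{T:main}
The form $\omega$ is globally solvable in degree $q$ if and only if for
every $c>0$ there exists $N$ such that
\begin{equation}\label{E:main}
   |A(s)|\ \ge\ (2+|s|)^{-N}\prod_{|a-s|\le1}|s-a|^{\mu(a)}
   \qquad\text{for}\quad|\Re s|\le c .
\end{equation}
\end{Thm}

\begin{Rem}\label{R:rem}
{\it a)} \ Elements of $\Lambda$ are bounded on vertical strips, so
\eqref{E:main} depends only on $\fa_q$. This ideal does not depend on the
triangulation (Lemma~\ref{L:inv}).

{\it b)} \ Suppose that $\chi_s\in V_q$ for only finitely many $s$. A
vertical strip is mapped into a compact subset of the torus. Hence, by the
\L ojasiewicz inequality, \eqref{E:main} says that in each strip
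\begin{equation}\label{E:dist}
   \dist(\chi_s,V_q)\ge|s|^{-N}
   \qquad\text{for some $N$ and all large $|s|$.}
\end{equation}

{\it c)} \ Theorem~\ref{T:main} contains Theorem~\ref{T:known}. If $k=1$,
all $V_q$ are empty. If $k\ge2$, then $V_1=\{1\}$. Indeed, for $q=1$ the
space $W$ is the image of $P_0$ (Lemma~\ref{L:acyc}), and $P_0$ is
injective at every character except the trivial one. Degree $n$ is then
given by Theorem~\ref{T:arith}(i) below.
\end{Rem}

\subsection{Sketch of the proof}
{\it Step 1.} \ Let $\Lambda$ act on $\E=C^\infty(\RR)$ by translations.
Integrating along a flow transverse to $\F$, we replace $\Omega^\bu(\F)$ by
the complex $(\E^{m_\bu},P_\bu)$ of difference operators on the line. In
degree one a reduction to difference operators is already made in
\cite{ADVN}.

{\it Step 2.} \ On multiples of $e^{st}$ this complex computes the
cohomology of the twisted differential $d+s\omega$ on $M$, which vanishes
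for $s\gg0$. It follows that every cohomology class is represented by a
solution of one scalar difference equation. Such a solution is a series of
integrals over the boundaries of rectangles in a vertical strip.

{\it Step 3.} \ The space $W$ defines a holomorphic subbundle of the
trivial bundle over $\CC$. Inequality \eqref{E:main} provides, on each
rectangle, a holomorphic projection onto this subbundle with polynomially
bounded norm. With these projections we solve the equation term by term.

{\it Step 4.} \ Conversely, if the range is closed, the Hahn--Banach
theorem extends every vector in the annihilator of the subbundle to a
polynomially bounded holomorphic section. The maximum principle for an
exterior product of such sections gives \eqref{E:main}.

Grouped exponential expansions as in Step~2 belong to the theory of
mean-periodic functions \cite{Sc,BT}. Lower bounds of the type
\eqref{E:main} are familiar from the theory of ideals in algebras of entire
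functions \cite{Ho,BT}. Note, however, that \eqref{E:main} is a condition
on the image of $P_{q-1}$ only, and not on the ideal of its maximal minors.

\subsection{The arithmetic form of the criterion}
Let $k\ge2$, so that $s\mapsto\chi_s$ is injective. We call a character
$\chi$ of $\Gamma$ {\em Liouville} if there is a sequence $s_j\to\infty$ in
$\CC$ with $\dist(\chi_{s_j},\chi)\le|s_j|^{-j}$. The trivial character is
Liouville precisely when $\omega$ is. By an {\em eigenvalue} of a
$\Gamma$-module we mean a character which has a common eigenvector in it.

\begin{Thm}\label{T:arith}
{\rm(i)} \ Solvability in degree $q$ is equivalent to solvability in degree
$n+1-q$.

{\rm(ii)} \ Suppose that $k=2$, or that $k\ge2$ and the leaves have finite
Betti numbers. Then $\omega$ is globally solvable in degree $q$ if and only
if no eigenvalue of
$$
   H_{q-1}(\hM;\CC)\oplus\dots\oplus H_{q-k+1}(\hM;\CC)
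$$
is Liouville. This is the case for all $q$ if the ratio of some two periods
is an irrational algebraic number.

{\rm(iii)} \ For every $M$ there is a set of measure zero in $H^1(M;\RR)$
such that each $\omega$ whose class lies outside it is globally solvable in
all degrees.
\end{Thm}

\subsection{Examples}
The symmetry in (i) turns out to be the only relation between different
degrees.

\begin{Thm}\label{T:ex}
Let $S\subset\{1,\dots,n\}$ be invariant under $q\mapsto n+1-q$. There
exist $M$ of dimension $n+1$ and $\omega$ with $k=2$ such that $\omega$
fails to be globally solvable exactly in the degrees $q\in S$. Moreover,
for $n\ge3$ there are two forms with the same group of periods, one
globally solvable in all degrees and the other not globally solvable in
degree $2$.
\end{Thm}

\section{Complexes of difference operators}

In this section we pass from the foliation to the line and prepare the
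tools for Theorem~\ref{T:main}.

Write $\omega=df$ on $\hM$, so that $f(\gamma x)=f(x)+\gamma$. Fix a vector
field $Y$ on $M$ with $\omega(Y)=1$. Its flow $\phi_t$ lifts to $\hM$,
commutes with $\Gamma$, and satisfies $f\circ\phi_t=f+t$.

\subsection{The complex $C^\bu(\E)$}
Let $e^{\gamma s}\in\Lambda$ act on $\E$ by $u(t)\mapsto u(t+\gamma)$. Then
$G\in\Lambda$ sends $e^{st}$ to $G(s)e^{st}$. Set
$$
   C^\bu(\E)=\operatorname{Hom}_\Lambda(C_\bu,\E)=(\E^{m_\bu},P_\bu).
$$

\begin{Lem}\label{L:red}
The form $\omega$ is globally solvable in degree $q$ if and only if
$P_{q-1}:\E^{m_{q-1}}\to\E^{m_q}$ has closed range.
\end{Lem}
\begin{proof}
A continuous quasi-isomorphism $\Phi:X^\bu\to X'^\bu$ of Fr\'echet complexes
induces homeomorphisms in cohomology. Indeed, $(x,x')\mapsto\Phi x+dx'$
maps $Z^q(X)\oplus X'^{q-1}$ onto $Z^q(X')$, and is therefore open. So it
suffices to find such a map from $\Omega^\bu(\F)$ to $C^\bu(\E)$.

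Let $X^\bu$ be the complex of smooth families $(\beta_t)_{t\in\RR}$ of forms
on $\hM$ with $\gamma^*\beta_t=\beta_{t+\gamma}$. This is the de Rham
complex of $M$ with coefficients in the local system $\E$. Partitions of
unity and the Poincar\'e lemma apply to smooth families. Hence the de Rham
theorem holds: integration over simplices is a continuous
quasi-isomorphism $X^\bu\to C^\bu(\E)$.

For $u\in[0,1]$ put $h_{t,u}(x)=\phi_{-u(t+f(x))}(x)$. These maps deform the
identity into a retraction $h_{t,1}$ of $\hM$ onto the leaf $f^{-1}(-t)$,
and
\begin{equation}\label{E:equiv}
   h_{t,u}\circ\gamma=\gamma\circ h_{t+\gamma,u}.
\end{equation}
Regard elements of $\Omega^\bu(\F)$ as invariant leafwise forms on $\hM$.
By \eqref{E:equiv}, the formula $(J\alpha)_t=h_{t,1}^*\alpha$ defines a
continuous morphism $J:\Omega^\bu(\F)\to X^\bu$. Restricting $\beta_t$ to
$f^{-1}(-t)$ for each $t$, we get a morphism $R$ in the opposite direction
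with $RJ=1$. Finally, the operator
$$
   (H\beta)_t=-(t+f)\int_0^1h_{t,u}^*(\iota_Y\beta_t)\,du
$$
preserves $X^\bu$ by \eqref{E:equiv}, and the Cartan formula gives
$dH+Hd=JR-1$. Thus $J$ is a quasi-isomorphism.
\end{proof}

\begin{Lem}\label{L:acyc}
The complex $C^\bu\otimes_\Lambda K$ is exact. Consequently, there are a
non-zero $F\in\Lambda$ and matrices $Q_q$ over $\Lambda$ such that
\begin{equation}\label{E:hom}
   P_{q-1}Q_q+Q_{q+1}P_q=F\cdot 1 .
\end{equation}
\end{Lem}
\begin{proof}
For fixed $s$, the numerical complex $P_\bu(s)$ computes the cohomology of
the forms $\beta=e^{sf}\alpha$ on $\hM$, where $\alpha$ is lifted from $M$.
We have $\phi_t^*\beta=e^{st}e^{sf}\phi_t^*\alpha$, and the norm of
$\phi_t^*$ on $C^1$-forms on $M$ is at most $Ce^{C|t|}$. So for real $s>C$
and closed $\beta$, the integral
$$
   \int_{-\infty}^0\phi_t^*(\iota_Y\beta)\,dt
$$
converges to a $C^1$ primitive of $\beta$ with the same behaviour under
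$\Gamma$. (An integral of this kind is used for the differential $d-dp$,
with $p$ a polynomial, in \cite{BB}.) By the Stokes theorem $P_\bu(s)$ is
exact. The rank of $P_q$ over $K$ is at least that of $P_q(s)$, so
$C^\bu\otimes K$ is exact as well. To obtain \eqref{E:hom}, clear the
denominators in a contracting homotopy.
\end{proof}

\subsection{The rectangles}\label{SS:rect}
From now on $q$ is fixed, and we write $P=P_{q-1}$, $Q=Q_q$, $m=m_q$,
$r=\dim W$. Let $A_1$ be one of the non-zero coordinates of $A$. Multiplying
\eqref{E:hom} by $A_1$, we may assume that $A_1$ divides $F$.

Choose $c>1$ so large that, in each of the half-planes $\pm\Re s\ge c-1$,
the modulus of the extreme term of $F$ is at least twice the sum of the
moduli of the other terms. By Lemma~\ref{L:exp}, $F$ has at most $\nu$
zeros in any horizontal strip of height $2$, for some $\nu$. Hence we can
choose $\delta>0$ and $y_j\in[j,j+\frac12]$, $j\in\ZZ$, so that the zeros of
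$F$ are at distance at least $\delta$ from the boundaries of the rectangles
$$
   D_j=\big\{s:\ |\Re s|\le c,\ \ y_j\le\Im s\le y_{j+1}\big\}.
$$
By the same lemma, $|F|$ and $|A_1|$ are bounded below on
$\bigcup_j\partial D_j$. In what follows, $C$ denotes constants independent
of $j$.

\begin{Lem}\label{L:series}
The operator $F:\E\to\E$ is surjective. If $Fw=0$, then
\begin{equation}\label{E:series}
   w(t)=\sum_j\frac1{2\pi i}\oint_{\partial D_j}e^{st}\psi(s)\,ds,
\end{equation}
where $F\psi$ is entire and $\sup_{\partial D_j}|\psi|$ decreases faster
than any power of $|j|$. The series converges in $\E$.
\end{Lem}
\begin{proof}
Let $\E_\pm\subset\E$ consist of the functions vanishing near $\mp\infty$.
Expand $1/F$ as a geometric series around the term of $F$ with the largest
exponent. On $\E_+$ this series is locally finite and inverts $F$. The
smallest exponent gives in the same way an inverse on $\E_-$. Since
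$\E=\E_++\E_-$, the operator $F$ is surjective.

Let $Fw=0$ and write $w=w_++w_-$ with $w_\pm\in\E_\pm$. Then $v=Fw_+=-Fw_-$
has compact support. Set $\psi(s)=F(s)^{-1}\int e^{-st}v(t)\,dt$. The
integral is entire and rapidly decreasing in vertical strips. The two
geometric series converge absolutely on the lines $\Re s=\pm c$,
respectively. Applying Fourier inversion to each term, we get
$$
   w_\pm(t)=\pm\frac1{2\pi i}\int_{\Re s=\pm c}e^{st}\psi(s)\,ds .
$$
The sum of these two formulas is \eqref{E:series}, because the horizontal
sides cancel.
\end{proof}

\subsection{The bundle $W$ and its annihilator}
Near $a\in\CC$ the vector $A(s)/(s-a)^{\mu(a)}$ is holomorphic and non-zero.
It is the Pl\"ucker vector of an $r$-plane $W(s)\subset\CC^m$, and these
planes form a holomorphic subbundle over $\CC$. By Lemma~\ref{L:acyc} and
continuity,
$$
   \operatorname{im}P(s)\subset W(s)\subset\ker P_q(s),
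$$
with equalities outside a discrete set. We denote by $W(s)^\perp$ the space
of rows annihilating $W(s)$. A holomorphic row $\lambda$ is a section of
$W^\perp$ if and only if $\lambda P=0$.

Let $\PW$ be the algebra of Laplace transforms of compactly supported
distributions on $\RR$. It contains $\Lambda$ and the polynomials. By the
Paley--Wiener theorem, if $G\in\PW$ vanishes at $\rho$, then
$G/(s-\rho)\in\PW$. Rows $\lambda\in\PW^m$ correspond bijectively to
continuous functionals on $\E^m$, by the rule
$$
   \langle\lambda,e^{st}x\rangle=\lambda(s)x,\qquad x\in\CC^m .
$$
We have $\langle\lambda,Py\rangle=\langle\lambda P,y\rangle$.

\begin{Lem}\label{L:frame}
For each $\rho\in\CC$ there are $\lambda_1,\dots,\lambda_{m-r}\in\PW^m$ such
that $\lambda_iP=0$ and the rows $\lambda_i(\rho)$ form a basis of
$W(\rho)^\perp$.
\end{Lem}
\begin{proof}
Start with $m-r$ rows over $\Lambda$ which annihilate $P$ and are
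independent over $K$. If $\sum c_i\lambda_i(\rho)=0$ with $c_l\ne0$, replace
$\lambda_l$ by $\sum c_i\lambda_i/(s-\rho)$. This lowers the order of
vanishing of $\lambda_1\wedge\dots\wedge\lambda_{m-r}$ at $\rho$ by one. So
after finitely many steps the values at $\rho$ are independent.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

\subsection{The criterion on one rectangle}
Set
$$
   g_j(s)=\prod_{a\in D_j}(s-a)^{\mu(a)},\qquad
   \eps_j=\min_{D_j}|A/g_j|>0 .
$$
Common zeros of the $A_I$ are zeros of $F$, so $\deg g_j\le\nu$. By
Section~\ref{SS:rect} and the maximum principle,
\begin{equation}\label{E:bounds}
   |A/g_j|\le C\ \text{ on }D_j,\qquad
   |A_1/g_j|\ge C^{-1}\ \text{ on }\partial D_j .
\end{equation}
For $s\in D_j$, the product in \eqref{E:main} differs from $|g_j(s)|$ by at
most $2\nu$ factors $|s-a|$. Each of them lies between $\min(\delta,1)$ and
$2c+2$. Outside the strip $|\Re s|\le c$ the function $|A_1|$ is bounded
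below on every vertical strip. Therefore \eqref{E:main} is equivalent to
\begin{equation}\label{E:eps}
   \eps_j\ge(2+|j|)^{-N}\qquad\text{for some $N$ and all $j$.}
\end{equation}
In view of Lemma~\ref{L:red}, we have to show that \eqref{E:eps} holds if and
only if $P$ has closed range in $\E^m$.

\begin{Lem}\label{L:proj}
There is a matrix $E_j(s)$, holomorphic near $D_j$, which is a projection
onto $W(s)$ and satisfies $|E_j|\le C\eps_j^{-\nu}$ on $D_j$.
\end{Lem}
\begin{proof}
Put $b_I=A_I/g_j$ and let $z_1,\dots,z_l$, $l\le\nu$, be the zeros of $b_1$
in $D_j$, repeated according to multiplicity. At each of them
$|b(z_i)|\ge\eps_j$. Choose a unit vector $(c_I)$ such that
$b'=\sum c_Ib_I$ satisfies $|b'(z_i)|\ge\eps_j/C$ for all $i$. This is
possible for large $C$, since each condition excludes only a small fraction
of the unit sphere.

Consider the function $\prod_i\big(1-b'/b'(z_i)\big)$. Expanding the
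product, we write it as $1-ub'$. It is also of the form $u'b_1$, because
the $i$-th factor vanishes at $z_i$. By \eqref{E:bounds} and the maximum
principle, $u$ and $u'$ are bounded by $C\eps_j^{-\nu}$. Thus we have
holomorphic functions $u_I$ with
$$
   \sum_Iu_Ib_I=1,\qquad |u_I|\le C\eps_j^{-\nu}\ \text{ on }D_j .
$$

If $A_I\ne0$, let $\Pi_I$ be the projection of $K^m$ onto $W$ along the
subspace $\{x_i=0,\ i\in I\}$. By Cramer's rule, its non-zero entries have
the form $\pm A_{I'}/A_I$. Hence $b_I\Pi_I$ is holomorphic and bounded by
$C$ on $D_j$. The matrix $E_j=\sum_{A_I\ne0}u_Ib_I\Pi_I$ takes values in $W$
and is the identity on $W$.
\end{proof}

\begin{Lem}\label{L:suff}
If \eqref{E:eps} holds, then $P$ has closed range.
\end{Lem}
\begin{proof}
Let $w$ lie in the closure of the range. Then $P_qw=0$, so $Fw=PQw$ by
\eqref{E:hom}. Solve $Fy_0=Qw$ and replace $w$ by $w-Py_0$. Now $Fw=0$, and
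$w$ has an expansion \eqref{E:series} with a vector valued $\psi$.

We claim that $(1-E_j)\psi$ is holomorphic on $D_j$. Let $\rho\in D_j$ be a
zero of $F$, of order $e$, and let $\lambda_i$ be the rows of
Lemma~\ref{L:frame}. Put $F_\rho=F/(s-\rho)^e$. For each $l\ge0$ the row
$\lambda=(s-\rho)^lF_\rho\lambda_i$ belongs to $\PW^m$ and satisfies
$\lambda P=0$. Hence it annihilates $w$. Since $\lambda\psi$ has no pole
other than $\rho$, we get from \eqref{E:series}
$$
   0=\langle\lambda,w\rangle
    =\operatorname{Res}_\rho\,(s-\rho)^lF_\rho\lambda_i\psi .
$$
As $l$ is arbitrary and $F_\rho(\rho)\ne0$, the function $\lambda_i\psi$ is
holomorphic at $\rho$. The rows of $1-E_j$ are sections of $W^\perp$, so near
$\rho$ they are holomorphic combinations of the $\lambda_i$. This proves the
claim.

Now set
$$
   y(t)=\sum_j\frac1{2\pi i}\oint_{\partial D_j}
        e^{st}F(s)^{-1}Q(s)E_j(s)\psi(s)\,ds .
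$$
By Lemma~\ref{L:proj} and \eqref{E:eps}, the norms of the $E_j$ grow
polynomially. Hence the series converges in $\E^{m_{q-1}}$. Since
$P_qE_j=0$, identity \eqref{E:hom} gives $PQE_j=FE_j$. Therefore $Py$ is the
series \eqref{E:series} with $E_j\psi$ in place of $\psi$. By the claim,
$Py=w$.
\end{proof}

\begin{Lem}\label{L:nec}
If $P$ has closed range, then \eqref{E:eps} holds.
\end{Lem}
\begin{proof}
Let $\rho\in D_j$ and let $\ell\in W(\rho)^\perp$ be a row of norm one. By
Lemma~\ref{L:frame} there is $\lambda'\in\PW^m$ with $\lambda'P=0$ and
$\lambda'(\rho)=\ell$. Put $\eta=(\ell-\lambda')/(s-\rho)\in\PW^m$. Write
$P=\sum P^{(\gamma)}e^{\gamma s}$. Since $\ell P(\rho)=0$,
$$
   \eta P=\ell\,\frac{P(s)-P(\rho)}{s-\rho}
   =\sum_\gamma\ell P^{(\gamma)}\int_0^\gamma e^{st}e^{\rho(\gamma-t)}\,dt .
$$
Consequently $|\langle\eta,Py\rangle|\le C\sup_{|t|\le T}|y(t)|$, where $C$
and $T$ do not depend on $j$, $\rho$, $\ell$.

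By the open mapping theorem, $P$ maps the set $\{\sup_{|t|\le T}|y|<1\}$
onto a neighborhood of zero in its range. So there is a continuous seminorm
$p$ on $\E^m$, independent of $j$, $\rho$, $\ell$, such that
$|\langle\eta,\cdot\rangle|\le p$ on the range of $P$. The Hahn--Banach
theorem gives $\xi\in\PW^m$ with $\xi P=\eta P$ and
$|\langle\xi,\cdot\rangle|\le p$ on all of $\E^m$. Evaluating on
exponentials, we obtain $|\xi(s)|\le C(2+|s|)^N$ for $|\Re s|\le c$, with
$N$ depending only on $p$. The row $\lambda=\ell-(s-\rho)\xi$ then satisfies
$$
   \lambda P=0,\qquad\lambda(\rho)=\ell,\qquad
   |\lambda|\le C(2+|j|)^N\ \text{ on }D_j .
$$

Apply this to an orthonormal basis of $W(\rho)^\perp$. The exterior product
of the resulting rows is a holomorphic section of the line bundle
$\bigwedge^{m-r}W^\perp$. Near $D_j$ this bundle has a nowhere vanishing
section with coordinates $\pm A_I/g_j$. Let $\kappa$ be the ratio of the
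first section to the second. It is holomorphic, and
$|\kappa(\rho)|\cdot|(A/g_j)(\rho)|=1$. By \eqref{E:bounds},
$|\kappa|\le C(2+|j|)^{mN}$ on $\partial D_j$, and hence at $\rho$. Since
$\rho\in D_j$ was arbitrary, \eqref{E:eps} follows.
\end{proof}

Lemmas \ref{L:suff} and \ref{L:nec} complete the proof of
Theorem~\ref{T:main}.

\section{Proofs of Theorems \ref{T:arith} and \ref{T:ex}}

\subsection{The varieties $V_q$}
The definition of $\fa_q$ makes sense for any bounded complex of free
$\Lambda$-modules of finite rank. We denote by $\Lambda_\chi$ the local ring
at a character $\chi$ and by $\CC_\chi$ its residue field.

\begin{Lem}\label{L:inv}
Homotopy equivalent complexes have the same ideals $\fa_q$. For the complex
$C^\bu$, the ideal $\fa_{n+1-q}$ is generated by the functions $A_I(-s)$.
\end{Lem}
\begin{proof}
It is enough to compare the ideals in each $\Lambda_\chi$. Over a local ring
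the complex is a direct sum of a minimal complex, determined up to
isomorphism by the homotopy type, and of complexes
$\Lambda_\chi\xrightarrow{1}\Lambda_\chi$. Neither a change of basis nor a
summand of the latter kind affects the ideal.

By Poincar\'e duality \cite{Mi}, $C^\bu$ is homotopy equivalent to
$C_{n+1-\bu}$, with the module structure twisted by $s\mapsto-s$. By
Lemma~\ref{L:acyc}, the cycles in $C_q\otimes K$ form the annihilator of
$W$. Its Pl\"ucker coordinates are $\pm A_I$.
\end{proof}

\begin{Lem}\label{L:eig}
Under the assumptions of Theorem~\ref{T:arith}(ii), $V_q$ is finite and
consists of the eigenvalues of the modules $H_{q-1-i}(\hM;\CC)$,
$0\le i\le k-2$.
\end{Lem}
\begin{proof}
Localize at $\chi$, and let $Z_\bu$ and $B_\bu$ be the cycles and the
boundaries in $C_\bu$. If some $A_I$ is a unit, Cramer's rule gives a
projection of $C_q$ onto $Z_q$. Conversely, if $Z_q$ is a direct summand,
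the Pl\"ucker vector of a basis of $Z_q$ has a unit coordinate, and so it
agrees with $(\pm A_I)$ up to a unit. Thus $\chi\notin V_q$ if and only if
$B_{q-1}\simeq C_q/Z_q$ is free. In other words, $\chi\in V_q$ if and only if
$U=C_{q-1}/B_{q-1}$ has projective dimension at least $2$. The ring
$\Lambda_\chi$ is regular of dimension $k$. By the Auslander--Buchsbaum
formula, our condition means that
\begin{equation}\label{E:ext}
   \operatorname{Ext}^i(\CC_\chi,U)\ne0\qquad\text{for some }i\le k-2 .
\end{equation}

If $k=2$, this says that $U$ contains $\CC_\chi$. The torsion submodule of
$U$ is $H_{q-1}$, which gives the description of $V_q$. It is finite because
its codimension is $2$.

Suppose next that $H_\bu(\hM;\CC)$ is finite dimensional. Place the complex
$U\to C_{q-2}\to\dots\to C_0$ in degrees $0,1,\dots$; its $i$-th cohomology
is $H_{q-1-i}$. Since $\operatorname{Ext}^i(\CC_\chi,\Lambda_\chi)=0$ for
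$i<k$, we may replace $U$ by this complex in \eqref{E:ext}. A non-zero
module of finite length contains $\CC_\chi$. Hence the first non-zero
$\operatorname{Ext}^i$ occurs at the first $i$ for which the localization of
$H_{q-1-i}$ is non-zero, that is, for which $\chi$ is an eigenvalue of
$H_{q-1-i}$.
\end{proof}

\subsection{Linear forms in logarithms}\label{SS:baker}
We shall use the following theorem of Baker and Feldman
\cite[Th.~3.1]{Ba}. Fix logarithms of finitely many non-zero algebraic
numbers, and fix a number field. Then there is $C$ such that every non-zero
linear combination of these logarithms, with coefficients in the field of
height at most $B\ge2$, has modulus greater than $B^{-C}$.

\subsection{Proof of Theorem \ref{T:arith}}
Condition \eqref{E:main} is invariant under $s\mapsto-s$, so (i) follows
from Lemma~\ref{L:inv}. The first statement of (ii) follows from
Lemma~\ref{L:eig} and \eqref{E:dist}.

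Suppose that $\beta=\gamma_2/\gamma_1$ is irrational and algebraic, where
$\gamma_1,\gamma_2\in\Gamma$. Let $\chi\in V_q$. Its values are algebraic,
since $V_q$ is finite and defined over $\QQ$. If $\chi_s$ is within a small
distance $\eps$ of $\chi$, then
$$
   s\gamma_j=\log\chi(\gamma_j)+2\pi i\,l_j+O(\eps),\qquad j=1,2,
$$
with integers $l_j=O(1+|s|)$. Eliminating $s$, we find
$$
   \beta\log\chi(\gamma_1)-\log\chi(\gamma_2)+2(\beta l_1-l_2)\log(-1)
   =O(\eps).
$$
The left hand side vanishes for at most one pair $(l_1,l_2)$. So
Section~\ref{SS:baker} gives $\eps\ge|s|^{-C}$ for large $|s|$, and $\chi$ is
not Liouville.

To prove (iii), identify $H_1(M;\ZZ)/\text{torsion}$ with $\ZZ^k$. Almost
every class $\xi\in\RR^k$ has rationally independent coordinates. All such
classes give the same covering $\hM$ and the same Laurent polynomials $A_I$.
It remains to apply Lemma~\ref{L:ae} to them for each $q$. \qed

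\subsection{The manifolds of Theorem \ref{T:ex}}\label{SS:mfd}
Let $T\in SL_4(\ZZ)$ have characteristic polynomial $x^4-x^3-x^2-x+1$. Its
roots satisfy $x+x^{-1}=(1\pm\sqrt{13})/2$. Two of them are real and
different from $\pm1$. The other two are $e^{\pm2\pi i\theta}$, and $\theta$
is irrational because they are conjugate to the real ones.

For $q\in S$ with $2\le q\le(n+1)/2$, take the boundary connected sum of four
copies of $S^{q-1}\times D^{n-q+1}$. Sliding one handle over another
realizes an elementary matrix on its $H_{q-1}$. Hence $T$ is realized by an
orientation preserving diffeomorphism. The boundary is the connected sum of
four copies of $S^{q-1}\times S^{n-q}$. By duality, the eigenvalues on its
homology in degrees $q-1$ and $n-q$ are those of $T$.

After an isotopy these boundary diffeomorphisms fix a disc. So they combine
into a diffeomorphism of the connected sum $\Sigma$ of all the boundaries.
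If there is no such $q$, we take the identity of $\Sigma=S^{n-1}$, or of a
point when $n=1$. Let $M$ be the product of the mapping torus with a circle.
It fibers over $\RR^2/\ZZ^2$, with $x$ the coordinate on the base of the
mapping torus. Set
$$
   \omega=\alpha\,dx+dy,\qquad\alpha\notin\QQ .
$$
Then $\hM=\Sigma\times\RR^2$ and $\chi_s=(e^{\alpha s},e^s)$. By
Lemma~\ref{L:eig}, $V_1=V_n=\{1\}$. For the other $q\in S$, the set $V_q$
consists of the points $(z,1)$ with $z$ an eigenvalue of $T$. The remaining
$V_q$ are empty.

Write $\|\cdot\|$ for the distance to $\ZZ$. Call $\alpha$
{\em $\beta$-Liouville} if, for each $N$, the inequality
$\|l\alpha-\beta\|\le|l|^{-N}$ has infinitely many integer solutions. If
$e^s$ is close to $1$, then $s$ is comparably close to $2\pi i\ZZ$. So, by
Theorem~\ref{T:arith}(ii), solvability fails in degrees $1$ and $n$ if and
only if $\alpha$ is $0$-Liouville. It fails in the other degrees of $S$ if
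and only if $\alpha$ is $\theta$-Liouville, and it holds in all remaining
degrees.

\begin{Lem}\label{L:alpha}
Each of the four combinations of being or not being $0$-Liouville and
$\theta$-Liouville is realized by an irrational $\alpha$.
\end{Lem}
\begin{proof}
Each of the two properties defines a dense $G_\delta$ set of measure zero.
This settles the cases of both and of neither.

Let $\{\beta,\beta'\}=\{0,\theta\}$ and $l_j=2^{j!}$. Choose inductively
$\alpha_j\in(\beta+\ZZ)/l_j$ with $0<\alpha_{j+1}-\alpha_j\le1/l_{j+1}$, and
let $\alpha$ be the limit. For large $j$,
$$
   0<\|l_j\alpha-\beta\|\le2l_j/l_{j+1}=2l_j^{-j}.
$$
Hence $\alpha$ is irrational and $\beta$-Liouville.

By Section~\ref{SS:baker}, there is $\tau$ with $\|l\theta\|\ge|l|^{-\tau}$ for
$|l|\ge2$. Given $l$ with $|l|$ large, define $j$ by
$l_j<|l|^{2\tau+2}\le l_{j+1}$. The number
$l(l_j\alpha-\beta)-l_j(l\alpha-\beta')$ equals $l_j\theta$ or $-l\theta$.
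Therefore
$$
   (|l|\,l_j)^{-\tau}\le 2|l|\,l_j/l_{j+1}+l_j\|l\alpha-\beta'\| .
$$
We have $|l|^{\tau+1}\le l_{j+1}^{1/2}$ and $l_j^{\tau+1}=o(l_{j+1}^{1/2})$,
so the first term on the right is at most half of the left hand side. Thus
$\|l\alpha-\beta'\|\ge\frac12(|l|\,l_j)^{-\tau-1}\ge|l|^{-C}$, and $\alpha$ is
not $\beta'$-Liouville.
\end{proof}

Take $\alpha$ to be $\theta$-Liouville, and $0$-Liouville exactly when
$1\in S$. By Section~\ref{SS:mfd}, this proves the first statement of
Theorem~\ref{T:ex}. For the second, let $S=\{2,n-1\}$ and compare $\omega$
with the form $\alpha\,dx+dy$ on $S^{n-1}\times\RR^2/\ZZ^2$. The latter has
the same periods and is globally solvable in all degrees. \qed

\appendix
\section{Exponential sums near infinity}

Here we prove the two lower bounds for exponential sums which were used
above. The first one is classical.

\begin{Lem}\label{L:exp}
Let $G\ne0$ be an exponential sum with real exponents. Its set of zeros $Z$
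lies in a vertical strip. For every $c$ there are $\nu$ and $C$ such that $G$
has at most $\nu$ zeros, counted with multiplicity, in any horizontal strip
of height $2$, and
$$
   |G(s)|\ge C^{-1}\min\big(1,\dist(s,Z)\big)^\nu
   \qquad\text{for}\quad|\Re s|\le c .
$$
\end{Lem}
\begin{proof}
For large $|\Re s|$ one term dominates. This gives the first statement, and
we may assume that $Z\subset\{|\Re s|\le c\}$. The translates $G(s+iy)$,
$y\in\RR$, belong to the compact family of sums whose coefficients have the
same moduli as those of $G$. Let $G_0$ be a member of this family. It is
non-zero, so we can choose a closed disc which contains
$\{|\Re s|\le c,\ |\Im s|\le1\}$ and has no zeros of $G_0$ on its boundary.
By the Hurwitz theorem, every member close to $G_0$ is, on this disc, the
product of a monic polynomial of fixed degree with roots in the disc and of
a function uniformly bounded away from zero. Finitely many such
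neighborhoods cover the family, and the lemma follows.
\end{proof}

\begin{Lem}\label{L:ae}
Let $A=(A_I)$ be Laurent polynomials in $w_1,\dots,w_k$ without a common
factor. For almost every $\xi\in\RR^k$ and every $c$ there is $N$ such that
$$
   |A(e^{s\xi_1},\dots,e^{s\xi_k})|\ge|s|^{-N}
   \qquad\text{for $|\Re s|\le c$ and large $|s|$.}
$$
\end{Lem}
\begin{proof}
We argue by induction on $k$. For $k=1$ the $A_I$ generate the unit ideal,
and the statement is clear.

Let $k\ge2$ and write $w=(w',w_k)$, $\xi=(\xi',x)$. By the Gauss lemma, the
ideal generated by the $A_I$ contains a non-zero Laurent polynomial $R(w')$.
The coefficients of all the $A_I$ with respect to $w_k$ have no common
factor. Fix $\xi'$, with rationally independent coordinates, for which the
lemma holds for these coefficients. By the Fubini theorem it suffices to
treat almost every $x$ in a bounded interval.

Let $a$ run over the zeros of $R(e^{s\xi'})$. They lie in a vertical strip,
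and $\sum_{|a|>1}|a|^{-2}<\infty$ by Lemma~\ref{L:exp}. For large $|a|$, one
of the Laurent polynomials $A_I(e^{a\xi'},\cdot\,)$ has a coefficient of
modulus at least $|a|^{-N}$. It has at most $d$ non-zero roots, where $d$
depends only on $A$. The point $e^{ax}$ stays in a fixed annulus, and its
argument is $x\Im a$. So it is at distance at least $|a|^{-2}$ from all these
roots, unless $x$ belongs to a set of measure $O(|a|^{-2})$. Factoring the
polynomial, we get outside this set
$$
   |A(e^{a\xi})|\ge C^{-1}|a|^{-N-2d}.
$$
By the Borel--Cantelli lemma, for almost every $x$ this holds for all but
finitely many $a$.

Fix such an $x$, and let $|\Re s|\le c$ with $|s|$ large. The derivative of
$A(e^{s\xi})$ is bounded on vertical strips. Hence the desired estimate holds
if $s$ is within $|s|^{-N-2d-1}$ of some $a$. Otherwise Lemma~\ref{L:exp}
bounds $|R(e^{s\xi'})|$ below by a fixed power of $|s|^{-1}$, and we conclude
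from $|R|\le C|A|$.
\end{proof}

\end{document}
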